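\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{The classification of Alexander polynomials\\ of non-locally-flat knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which polynomials are the Alexander polynomials of a PL knot
$S^{n-2}\subset S^n$ with a prescribed nonempty singular set, for every
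$n\geq 4$ and every possible singular set. Only duality and normalization
conditions survive. For point singularities this settles the case $n=5$ left
open by Friedman and removes his middle-dimensional condition in the other
dimensions. We then show that the corresponding realization theorem for
integral Blanchfield pairings is false when $n=5$. The reason is a restriction
on the finite Alexander modules of $2$-knots: for every prime $p$ there is a
$p$-torsion module that satisfies the conditions of Farber and Levine but is
not the Alexander module of any $2$-knot.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
Let $\Lambda=\Z[t,t^{-1}]$, write $\bar f(t)=f(t^{-1})$, and let $\sim$ denote
equality up to a unit. Levine \cite{L66} proved that polynomials $p_i$,
$0<i<n-1$, are the Alexander polynomials of a locally-flat knot
$S^{n-2}\subset S^n$ exactly when $p_i(1)=\pm1$, $p_i\sim\bar p_{n-1-i}$, and,
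if $n=2q+1$ with $q$ even, $|p_q(-1)|$ is a square.

Friedman \cite{F} extended the theory to PL knots that need not be
locally-flat. Such a knot has three families of polynomials, belonging to its
complement, to the link of its singular set $\Sigma$, and to the pair. They
factor as
\[
\lambda_i\sim b_ic_i,\qquad \nu_i\sim a_ib_i,\qquad \mu_i\sim c_ia_{i-1},
\]
and the \emph{subpolynomials} $a_i,b_i,c_i$ carry the same information. A knot
with one singular point amounts to a locally-flat disk knot
$D^{n-2}\subset D^n$. For disk knots, the main theorem of \cite{F} classifies
the subpolynomials when $n\neq5$. When $n=2q+1$ with $q$ even, it includes a
condition on $c_q$ phrased in terms of skew-Hermitian forms. When $n=5$, it
realizes only the families in which $|c_2(-1)|$ is a square. For larger
singular sets, \cite{F} gives necessary conditions and some families of
examples. The sequels \cite{Fc,Fg} treat cobordism and fundamental groups, and
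we know of no later progress on these gaps.

The difficulty at $n=5$ is traced in \cite{F} to a problem of Levine.
The Alexander modules of locally-flat knots were characterized in \cite{L77},
apart from the $\Z$-torsion of the first module. For a $2$-knot
$S^2\subset S^4$ this torsion carries a nonsingular symmetric pairing, found
by Farber \cite{Fa} and Levine \cite{L77}, but the realization theorem of
\cite{L77} covers only modules without $\Z$-torsion; see also the survey
\cite{Co}.

We close both gaps in the classification of the polynomials, and we show that
the conditions of Farber and Levine are not sufficient for $2$-knots. The
contents of the sections are as follows.

\paragraph{Section \ref{S:alg}: Polynomial algebra.}
Here we fix notation and state the results that we quote.

\paragraph{Section \ref{S:disk}: Point singularities and locally-flat disk knots.}
The classification takes the same form in all dimensions.

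\begin{theorem}[Theorem \ref{T:disk}]\label{I:disk}
Let $n\geq4$. Primitive polynomials $a_i,b_i$ $(0<i<n-2)$ and $c_i$
$(0<i<n-1)$ are the subpolynomials of a locally-flat disk knot
$D^{n-2}\subset D^n$ if and only if
\begin{enumerate}
\item $b_i(1)=\pm1$ and $c_i(1)=\pm1$,
\item $c_i\sim\bar c_{n-1-i}$,
\item $a_i\sim\bar b_{n-2-i}$.
\end{enumerate}
\end{theorem}

The case $n=5$ rests on an explicit construction, which avoids
low-dimensional surgery. We show that the $2$-twist spin of any classical knot
$k$ bounds a smooth disk $D^3\subset D^5$ whose only Alexander module, in
degree $2$, is the Alexander module of $k$ (Proposition \ref{P:pants}).

\paragraph{Section \ref{S:pair}: The middle dimension pairing.}
For $q>2$, Friedman realizes every nondegenerate pairing of the appropriate
kind as the middle dimension pairing of a highly connected disk knot in
$D^{2q+1}$. In view of Theorem \ref{I:disk} one would like to extend this to
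$q=2$. This cannot be done.

\begin{theorem}[Corollaries \ref{C:levine} and \ref{C:two}, Theorem \ref{T:nopair}]
\label{I:obs}\quad
\begin{enumerate}
\item For every prime $p$ there is a finite $\Lambda$-module, killed by $p$,
that satisfies the Farber--Levine conditions but is not the Alexander module
of any $2$-knot.
\item The module $\bigoplus_{i=1}^r\Lambda/(2,(t^2+t+1)^{e_i})$, $e_i\geq1$,
always satisfies these conditions. It is the Alexander module of a $2$-knot if
and only if every $e_i$ is a power of $2$.
\item Let $c=(t-1+t^{-1})^3$. The nondegenerate skew-Hermitian pairing
$2(t-t^{-1})x\bar y/c$ on $\Lambda/(c)$ is not the middle dimension pairing of
any disk knot $D^3\subset D^5$ whose first Alexander module vanishes.
\end{enumerate}
\end{theorem}

Throughout, $1$ counts as a power of a prime. We do not obtain a full
characterization of the modules of $2$-knots, or of the pairings that do occur
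when $n=5$.

\paragraph{Section \ref{S:sing}: Knots with more general singularities.}
The singular set of a PL knot in $S^n$ is a subpolyhedron of dimension at most
$n-4$. It was suggested in \cite{F} that the realizable polynomials depend
delicately on this set and on its embedding. If the set is prescribed and the
link pairs along it are left free, then only its Betti numbers matter.

\begin{theorem}[Theorem \ref{T:sing}]\label{I:sing}
Let $n\geq4$, and let $\Sigma\subset S^{n-2}$ be any nonempty compact
subpolyhedron of dimension at most $n-4$, with reduced Betti numbers
$\td B_i$. Primitive polynomials $a_i,b_i$ $(0<i<n-2)$ and $c_i$ $(0<i<n-1)$
are the subpolynomials of a PL embedding $S^{n-2}\to S^n$ whose singular set
is exactly $\Sigma$ if and only if
\begin{enumerate}
\item $b_i(1)=\pm1$ and $c_i(1)=\pm1$,
\item $c_i\sim\bar c_{n-1-i}$,
\item $a_i\sim(t-1)^{\td B_i}\,\bar b_{n-2-i}$.
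\end{enumerate}
\end{theorem}

In particular, Levine's square condition disappears as soon as the knot has a
singular point.

\section{Polynomial algebra}\label{S:alg}

Let $\Gamma=\Q[t,t^{-1}]$. The \emph{polynomial} of a finitely generated
torsion $\Gamma$-module is its order, taken primitive in $\Lambda$. A
$\Lambda$-module is of \emph{type K} if it is finitely generated and $t-1$
acts bijectively on it. We write $Q(\Lambda)$ for the field of fractions of
$\Lambda$.

For a locally-flat proper disk knot $L\subset D^n$, put $C=D^n-L$ and
$X=\bd D^n-L$. For a PL knot $K\subset S^n$, the \emph{singular set} $\Sigma$
is the set of points at which $K$ is not locally-flat. If $N$ is a regular
neighborhood of $\Sigma$ in $(S^n,K)$, put $C=S^n-(K\cup\inte N)$ and
$X=\bd N-K$. Since $\Sigma\subset K$, the inclusion
$(C,X)\to(S^n-K,N-K)$ is a homotopy equivalence of pairs.

A tilde denotes the infinite cyclic cover defined by linking number with the
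knot. The polynomials of $H_i(\td X;\Q)$, $H_i(\td C;\Q)$ and
$H_i(\td C,\td X;\Q)$ are $\nu_i$, $\lambda_i$ and $\mu_i$. The polynomials of
the kernel, image and cokernel of $H_i(\td X;\Q)\to H_i(\td C;\Q)$ are $a_i$,
$b_i$ and $c_i$. Outside the ranges in Theorems \ref{I:disk} and \ref{I:sing}
these contain no information; in particular $a_0\sim(t-1)^{\td B_0}$. The
positive degree Alexander modules of a disk knot are torsion modules of type
K. Under boundary connected sum they add, and the subpolynomials multiply.

We quote the following facts. Numbers refer to the arXiv version of \cite{F}.

\begin{description}
\item[(F1)] \cite[Theorems 1.1 and 1.3]{F} The conditions of Theorems
\ref{I:disk} and \ref{I:sing} are necessary.
\item[(F2)] \cite[Theorem 1.1 and \S3.5.3]{F} A family satisfying the
conditions of Theorem \ref{I:disk} is realized by a disk knot if
$n\not\equiv1\pmod 4$, or if $n=2q+1$ with $q$ even and $|c_q(-1)|$ is a
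square.
\item[(F3)] \cite[Proposition 1.2]{F} Let $q>2$, and let $A$ be a
$\Z$-torsion free module of type K with a nondegenerate
$(-1)^{q+1}$-Hermitian pairing to $Q(\Lambda)/\Lambda$. There is a disk knot
in $D^{2q+1}$ such that $H_q(\td C)\cong A$ with the given pairing,
$H_i(\td C)=0$ for the other $i>0$, and $H_i(\td X;\Q)=0$ for $i>0$.
\item[(K)] \cite{L65}, \cite[\S7.C]{Ro} If $c(1)=\pm1$ and $c\sim\bar c$,
there is a smooth knot in $S^3$ with Alexander module $\Lambda/(c)$.
\item[(Z)] \cite{Z} The $1$-twist spin of a smooth knot is smoothly
unknotted.
\end{description}

Suppose that $c(1)=\pm1$ and $c\sim\bar c$. Then $c(-1)$ is odd. In the
equation $c=\pm t^j\bar c$, setting $t=1$ shows that the sign is positive, and
setting $t=-1$ shows that $j$ is even. We may therefore normalize so that
$c=\bar c$.

\begin{lemma}\label{L:form}
Let $c=\bar c$ and $c(1)=\pm1$, and let $h$ be a nonzero integer. Then
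$\Lambda/(c)$ is $\Z$-torsion free and of type K, and
\[
\langle x,y\rangle_h=\frac{h(t-t^{-1})\,x\bar y}{c}\in Q(\Lambda)/\Lambda
\]
is a nondegenerate skew-Hermitian pairing on it.
\end{lemma}
\begin{proof}
The module is $\Z$-torsion free because $c$ is primitive, and it is of type K
because $c\equiv\pm1$ modulo $t-1$. Conjugation changes the sign of
$h(t-t^{-1})/c$. Since $c$ is primitive and $c(\pm1)\neq0$, the elements $c$
and $h(t-t^{-1})$ have no common factor in the factorial ring $\Lambda$. Hence
$\langle x,1\rangle_h=0$ only if $c$ divides $x$.
\end{proof}

\section{Point singularities and locally-flat disk knots}\label{S:disk}

\subsection{Twist spinning}

The construction of this section is a relative form of the twist spinning of
Zeeman \cite{Z}. As in frame spinning \cite{Rs} and frame twist-spinning
\cite[\S4.3.2]{F}, a knotted arc is placed over each point of a parameter
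manifold. Here that manifold is a surface with boundary.

Let $B$ be the closed unit ball in $\R\times\C$, let $\ell=\R\times0$, and for
$z\in S^1\subset\C$ let $R_z(s,w)=(s,zw)$. Represent a knot $k\subset S^3$ by
a smooth curve $\beta\subset\R\times\C$ that coincides with $\ell$ outside a
compact subset of $\inte B$. Put
\[
Y=B-\beta,\qquad Y_0=\bd B-\ell,\qquad A=H_1(\td Y).
\]
Thus $A$ is the Alexander module of $k$. Since $\td Y_0$ is contractible,
$H_*(\td Y,\td Y_0)$ is $A$ in degree $1$ and vanishes in all other degrees.

If $d$ is a $2$-disk and $\phi:\bd d\to S^1$ has degree $m$, the
\emph{$m$-twist spin} $\tau^mk$ is the $2$-sphere
\[
\{(x,R_{\phi(x)}y):x\in\bd d,\ y\in\beta\cap B\}\ \cup\ d\times(\ell\cap\bd B)
\]
in $S^4=\bd(d\times B)$. Corners are rounded without further mention.

The following computation applies both to twist spins and to the disks we
shall build. Let $P$ be a compact connected submanifold of $D^2$, and let
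$\phi:P\to S^1$ be smooth. Suppose that a knot complement $E$ is the union of
two pieces:
\begin{itemize}
\item a piece $E_0$ that deformation retracts to a meridian and contains
$D^2\times Y_0$;
\item a copy of $P\times Y$, embedded by $(x,y)\mapsto(x,R_{\phi(x)}y)$ and
meeting $E_0$ in $P\times Y_0$.
\end{itemize}
For a loop $\gamma$ in $P$ and $y_0\in Y_0$, the loop $\gamma\times y_0$ is
homotopic in $E_0$ to $\deg(\phi\gamma)$ times the meridian. Let $A_\phi$ be
the local system on $P$ with stalk $A$ on which $\gamma$ acts by
$t^{\deg(\phi\gamma)}$. Since $\td E_0$ is contractible, excision gives, for
$j>0$,
\begin{equation}\label{E:twist}
H_j(\td E)\cong H_j(P\times Y,P\times Y_0;\Lambda)\cong H_{j-1}(P;A_\phi).
\end{equation}
The second isomorphism holds because the spectral sequence of the projection
to $P$ has only one nonzero row.

Taking $P=\bd d$, we recover the familiar formulas for the complement $X$ of
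$\tau^mk$:
\begin{equation}\label{E:spin}
H_1(\td X)\cong A/(t^m-1)A,\qquad H_2(\td X)\cong\ker(t^m-1:A\to A),
\end{equation}
and $H_j(\td X)=0$ for $j>2$.

\subsection{Spinning over a pair of pants}

\begin{proposition}\label{P:pants}
Let $k\subset S^3$ be a smooth knot with Alexander module $A$. Then $\tau^2k$
bounds a smooth disk knot $D^3\subset D^5$ such that
\begin{enumerate}
\item $\pi_1(C)\cong\Z$;
\item $H_2(\td C)\cong A$, and $H_j(\td C)=0$ for the other $j>0$;
\item $H_j(\td X;\Q)=0$ for $j>0$.
\end{enumerate}
Consequently $c_2$ is the Alexander polynomial of $k$, and all the other
subpolynomials are $1$.
\end{proposition}
\begin{proof}
Choose disjoint round disks $d_1,d_2$ in the interior of $D^2\subset\C$, with
centers $x_1,x_2$. Let $P=D^2-\inte(d_1\cup d_2)$ and define $\phi:P\to S^1$ by
\[
\phi(x)=\frac{(x-x_1)(x-x_2)}{|(x-x_1)(x-x_2)|}.
\]
This map has degree $1$ on each $\bd d_i$ and degree $2$ on $\bd D^2$.

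Take $D^5=D^2\times2B$, and let $D_i^5=d_i\times B$. These are disjoint balls
in the interior of $D^5$. The closure of their complement is
\[
(P\times B)\ \cup\ \bigl(D^2\times(2B-\inte B)\bigr).
\]
In it we consider the submanifold
\[
W=\{(x,R_{\phi(x)}y):x\in P,\ y\in\beta\cap B\}\ \cup\
D^2\times\bigl(\ell\cap(2B-\inte B)\bigr).
\]
As a manifold, $W$ is
$(P\times[-1,1])\cup(D^2\times([-2,-1]\cup[1,2]))$, which is a $3$-ball with
two open balls removed. By the definition of twist spinning, $W$ meets
$\bd D^5$ in $\tau^2k$ and meets each $\bd D^5_i$ in $\tau^1k$.

By (Z), the sphere $W\cap\bd D_i^5$ bounds an unknotted disk
$L_i\subset D_i^5$. Then $L=W\cup L_1\cup L_2$ is a smooth $3$-disk in $D^5$
bounded by $\tau^2k$.

The inclusion $\bd D_i^5-L_i\to D_i^5-L_i$ is a homotopy equivalence. Hence
$C=D^5-L$ deformation retracts to $E=E_0\cup(P\times Y)$, where
\[
E_0=D^2\times\bigl(2B-(\inte B\cup\ell)\bigr).
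\]
This is a decomposition of the kind considered above.

Let $u\in\pi_1(Y)$ be the meridian lying in $Y_0$. By the Van Kampen theorem,
$\pi_1(E)$ is obtained from $\pi_1(P)\times\pi_1(Y)$ by imposing the relations
$\gamma=u^{\deg(\phi\gamma)}$. Taking $\gamma=\bd d_1$ shows that $u$ is
central. Since $u$ normally generates $\pi_1(Y)$, it generates $\pi_1(E)$.
This proves (1).

The surface $P$ retracts to a wedge of two circles, on each of which $\phi$
has degree $1$. So $H_*(P;A_\phi)$ is the homology of
\[
A\oplus A\longrightarrow A,\qquad(x,y)\longmapsto(t-1)(x+y).
\]
As $t-1$ is an automorphism of $A$, this map is onto and its kernel is
isomorphic to $A$. Now \eqref{E:twist} gives (2).

The Alexander polynomial of $k$ is odd at both $1$ and $-1$. Thus $t^2-1$ is
an automorphism of $A\otimes\Q$, and \eqref{E:spin} gives (3). The last
assertion follows from (2) and (3).
\end{proof}

\subsection{Realization of all Alexander polynomials}

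\begin{theorem}\label{T:disk}
For every $n\geq4$, the three conditions of Theorem \ref{I:disk} are necessary
and sufficient.
\end{theorem}
\begin{proof}
By (F1) and (F2), we need only prove sufficiency when $n=2q+1$ with $q$ even.
By (F2), there is a disk knot realizing the given family with $c_q$ replaced
by $1$. It is enough to find a second disk knot whose only nontrivial
subpolynomial is $c_q$, for we can then take the boundary connected sum.

Normalize so that $c_q=\bar c_q$. If $q=2$, use (K) to choose a classical knot
with module $\Lambda/(c_2)$, and apply Proposition \ref{P:pants}. If $q>2$,
apply (F3) to $\Lambda/(c_q)$ with the pairing $\langle\ ,\ \rangle_1$ of
Lemma \ref{L:form}.
\end{proof}

\begin{remark}
For example, the trefoil gives a disk knot in $D^5$ with $c_2=t^2-t+1$, so
that $c_2(-1)=3$. The theorem also shows that condition (4) of
\cite[Theorem 1.1]{F} is a consequence of the other three.
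\end{remark}

\section{The middle dimension pairing}\label{S:pair}

\subsection{Introduction}

Let $T=H_1(\td X)$ be the Alexander module of a locally-flat $2$-knot, and
suppose that $T$ is finite. By \cite{Fa,L77}, $T$ satisfies the
\emph{Farber--Levine conditions}: it is of type K, and it carries a
nonsingular symmetric pairing $T\times T\to\Q/\Z$ for which $t$ is an
isometry.

Levine's duality theorem \cite{L77} also identifies $H_2(\td X)$ with the
conjugate of $\Ext^1_\Lambda(T,\Lambda)$, which is zero for finite $T$. Let
$G=\pi_1(\td X)$. By Hopf's theorem $H_2(\td X)$ surjects onto $H_2(G)$, so
\begin{equation}\label{E:G}
H_1(G)=T,\qquad H_2(G)=0.
\end{equation}
Conjugation by a meridian is an automorphism of $G$ that induces $t$ on $T$.
Our obstruction uses only these facts about $G$.

Two known ideas lie behind the proof. One is the relation, due to Kraines
\cite{Kr}, between the Bockstein and the $p$-fold Massey power of a class of
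degree one. The other is Dwyer's description \cite{Dw} of Massey products as
obstructions to lifting unipotent representations. The argument below is
direct and uses neither result. Hopf's surjection has been used before to
relate the first two Alexander modules of a knot, notably by Levine
\cite{L78}. We have not seen Theorem \ref{T:group} stated elsewhere, though we
were unable to compare it in detail with \cite{L78}.

\subsection{An obstruction from group homology}

\begin{theorem}\label{T:group}
Let $G$ be a group with an automorphism $t$, such that $T=H_1(G)$ is finite
and $H_2(G)=0$. Let $p$ be a prime, and let $f\in\F_p[t]$ be irreducible with
a root $\alpha\neq0$. Assume that no $\alpha^j$ with $2\leq j\leq p-1$ is an
eigenvalue of $t$ on $T/pT$. If $\F_p[t]/(f^e)$, $e\geq1$, is a direct summand
of the $\Lambda$-module $T$, then $e$ is a power of $p$.
\end{theorem}

The assumption on eigenvalues is empty when $p=2$.

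\begin{proof}
Put $\F=\F_p(\alpha)$ and $V=\F[t]/((t-\alpha)^e)$. Projecting onto the given
summand and then mapping to $V$ defines a $t$-equivariant homomorphism
\[
x:G\to T\to\F_p[t]/(f^e)\to V.
\]
Let $g\in T$ be the generator $1$ of the summand. It maps to $1\in V$, and it
is killed by $p$ and by $f(t)^e$. (Here and below we lift $f$ to $\Z[t]$.)

Let $M_j$ be the $j$th tensor power of $V$ over $\F$, with the diagonal action
of $t$. Thus
\[
M_j=\F[t_1,\dots,t_j]\big/\bigl((t_1-\alpha)^e,\dots,(t_j-\alpha)^e\bigr),
\]
and $t$ acts as multiplication by $t_1\cdots t_j$. Let $U_j$ be the
multiplicative group of elements with constant term $1$ in the tensor algebra
of $V$ modulo terms of degree greater than $j$. Then $t$ acts on $U_j$, and
there are equivariant central extensions
\[
1\to M_j\to U_j\to U_{j-1}\to1.
\]

Given an equivariant homomorphism $\rho_{j-1}:G\to U_{j-1}$, let $G_j$ be the
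pullback of this extension. It is a central extension of $G$ by $M_j$, it maps
to $U_j$, and $t$ acts on it. Because $H_2(G)=0$, the five-term homology
sequence becomes an exact sequence of finite $\Lambda$-modules
\begin{equation}\label{E:five}
0\to M_j\to H_1(G_j)\to T\to0.
\end{equation}

\emph{Step 1: lifting to degree $p-1$.}
We start with $\rho_1=1+x$. Suppose that $\rho_{j-1}$ has been constructed and
that $2\leq j\leq p-1$. Let $\mathfrak m\subset\Lambda$ be the kernel of the
map $\Lambda\to\F$ sending $t$ to $\alpha^j$. This is a maximal ideal, and a
power of it kills $M_j$. By assumption $T/\mathfrak mT=0$, so $T$ has no
$\mathfrak m$-primary part. Hence $M_j$ is the $\mathfrak m$-primary summand
of $H_1(G_j)$.

Projection onto this summand gives an equivariant retraction $G_j\to M_j$. Its
kernel is $t$-invariant and maps isomorphically onto $G$. The composite of the
resulting section $G\to G_j$ with $G_j\to U_j$ is an equivariant lift $\rho_j$
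of $\rho_{j-1}$. In this way we reach $\rho_{p-1}$, whose linear term is $x$.

\emph{Step 2: an element in degree $p$.}
Consider \eqref{E:five} for $j=p$. Choose $h\in H_1(G_p)$ mapping to $g$, and
put $w=ph$. Since $p$ and $f(t)^e$ kill $g$, both $w$ and $f(t)^eh$ lie in
$M_p$. Since $p$ kills $M_p$,
\begin{equation}\label{E:ann}
f(t)^ew=p\,\bigl(f(t)^eh\bigr)=0.
\end{equation}

We claim that $w$ is a unit of the local ring $M_p$. The map $V\to\F z$,
$v\mapsto v(\alpha)z$, extends to an algebra map from the tensor algebra to
$\F[z]$. It induces a homomorphism
\[
G_p\to U_p\to\bigl(\F[z]/(z^{p+1})\bigr)^{\times}.
\]
The target is abelian, so we obtain a homomorphism $\chi$ on $H_1(G_p)$. Now
$\chi(h)=1+z+\cdots$, and therefore in characteristic $p$
\[
\chi(w)=\chi(h)^p=1+z^p.
\]
On the other hand, $w\in M_p$, so $\chi(w)=1+w(\alpha,\dots,\alpha)z^p$. Thus
$w(\alpha,\dots,\alpha)=1$, which proves the claim.

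\emph{Step 3: the exponent.}
By the claim and \eqref{E:ann}, we have $f(t_1\cdots t_p)^e=0$ in $M_p$. Since
$\alpha^p$ is a simple root of $f$, it follows that
$(t_1\cdots t_p-\alpha^p)^e=0$ in $M_p$. Substitute $t_1=\alpha(1+y_1)$,
$t_2=\alpha(1+y_2)$, and $t_i=\alpha$ for $i>2$. We find that
\[
(y_1+y_2+y_1y_2)^e=0\quad\text{in }\F[y_1,y_2]/(y_1^e,y_2^e).
\]
The terms of total degree $e$ show that $p$ divides $\binom ei$ for all
$0<i<e$. This happens only if $e$ is a power of $p$.
\end{proof}

\subsection{Finite modules of $2$-knots}

By \eqref{E:G}, Theorem \ref{T:group} applies to the Alexander module of every
$2$-knot for which that module is finite.

For a prime $p$, choose $\alpha\in\F_{p^2}$ of multiplicative order $p+1$.
Then $\alpha\notin\F_p$ and $\alpha^p=\alpha^{-1}$. The minimal polynomial of
$\alpha$ is therefore $f=t^2-ut+1$, where $u=\alpha+\alpha^{-1}\in\F_p$. Put
\[
T_{p,e}=\F_p[t]/(f^e).
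\]
In particular $T_{2,e}=\Lambda/(2,(t^2+t+1)^e)$.

\begin{corollary}\label{C:levine}
Every $T_{p,e}$, $e\geq1$, satisfies the Farber--Levine conditions. If $e$ is
not a power of $p$, then $T_{p,e}$ is not the Alexander module of any
$2$-knot.
\end{corollary}
\begin{proof}
The module is of type K because $f(1)\neq0$. Put $s=t+t^{-1}$, so that
$f=t(s-u)$. Then $T_{p,e}$ is free on $1$ and $t$ over the ring
$R=\F_p[s]/((s-u)^e)$. The form
\[
(x,y)\longmapsto x\bar y+\bar xy\in R
\]
is $R$-bilinear, symmetric and $t$-invariant. Its determinant in this basis is
$4-s^2$, which is a unit of $R$ because $u^2-4=(\alpha-\alpha^{-1})^2\neq0$.
Taking the coefficient of $(s-u)^{e-1}$ gives a nonsingular pairing with
values in $\F_p\subset\Q/\Z$, as required.

The eigenvalues of $t$ on $T_{p,e}$ are $\alpha$ and $\alpha^p$. As $\alpha$
has order $p+1$, neither equals $\alpha^j$ for $2\leq j\leq p-1$. Now apply
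Theorem \ref{T:group}.
\end{proof}

\begin{corollary}\label{C:two}
The module $T_{2,e_1}\oplus\dots\oplus T_{2,e_r}$ is the Alexander module of a
$2$-knot if and only if every $e_i$ is a power of $2$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem \ref{T:group}. For sufficiency we may take knot
sums, so it is enough to realize $T_{2,e}$ when $e$ is a power of $2$. By (K),
choose a classical knot $k$ with module $\Lambda/(t^{2e}-t^e+1)$. In this ring
$t^{3e}-1=-2$. By \eqref{E:spin}, the module of $\tau^{3e}k$ is
\[
\Lambda/(2,t^{2e}+t^e+1)=T_{2,e}.\qedhere
\]
\end{proof}

\begin{remark}
The obstruction concerns the whole Alexander module, and it does not prevent
$T_{2,3}$ from being the $\Z$-torsion of an infinite one. Put $\Phi=t^2-t+1$,
$\Delta=t^8-t^4+1$ and $\Psi=(t^{12}-1)/\Phi$. The $12$-twist spin of a knot
with module $\Lambda/(\Phi\Delta)$ has module $\Lambda/(\Phi\Delta,\Phi\Psi)$.
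The $\Z$-torsion of this module is $\Lambda/(\Delta,\Psi)$, which is a
quotient of $\Lambda/(\Delta,t^{12}-1)=T_{2,4}$. Reducing $\Psi$ modulo $2$
shows that the quotient is $T_{2,3}$.
\end{remark}

\subsection{A pairing that cannot be realized}

The middle dimension pairing of a disk knot $D^3\subset D^5$ is
$\langle x,y\rangle=(j_*x,y)$, where $j_*:H_2(\td C)\to H_2(\td C,\td X)$ and
$(\ ,\ )$ is the Blanchfield pairing \cite[\S3.6.1]{F}. For highly connected
disk knots, this pairing is known to determine the module of the boundary knot
\cite[\S5]{Fc}. We repeat the short argument in the case that we need.

\begin{theorem}\label{T:nopair}
Let $c=(t-1+t^{-1})^3$. There is no locally-flat disk knot $D^3\subset D^5$
such that $H_1(\td C)=0$ and $H_2(\td C)$ is isometric to
$(\Lambda/(c),\langle\ ,\ \rangle_2)$. In particular, \emph{(F3)} is false for
$q=2$.
\end{theorem}
\begin{proof}
Suppose that there is such a knot. Replace $C$ and $X$ by the compact
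exteriors, and put $A=H_2(\td C)$. We have $H_i(\bd\td C,\td X)\cong
H_i(D^3,S^2)$, which vanishes for $i\leq2$. Together with Poincar\'e duality,
this gives
\[
H_2(\td C,\td X)\cong H_2(\td C,\bd\td C)\cong\overline{H^3(C;\Lambda)}.
\]
Now $H_1(\td C)=0$, the module $H_3(\td C)$ is torsion, and $\Lambda$ has
global dimension $2$. So the universal coefficient spectral sequence yields
\[
H^3(C;\Lambda)\cong\Ext^1_\Lambda(A,\Lambda)\cong
\Hom_\Lambda(A,Q(\Lambda)/\Lambda).
\]
The composite isomorphism is the adjoint of the Blanchfield pairing
\cite{L77}. It identifies $H_2(\td C,\td X)$ with $\Lambda/(c)$, and it
identifies $j_*$, up to a unit, with multiplication by $2(t-t^{-1})$.

Since $H_1(\td C)=0$, the cokernel of $j_*$ is $H_1(\td X)$. Since $t-1$ is
invertible modulo $c$, we obtain
\[
H_1(\td X)\cong\Lambda/(c,2(t+1)).
\]
Because $c(-1)=-27$ is odd, $2$ and $t+1$ generate the unit ideal of
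$\Lambda/(c)$. Hence
\[
H_1(\td X)\cong\Lambda/(c,2)\oplus\Lambda/(c,t+1)
\cong T_{2,3}\oplus\Lambda/(27,t+1).
\]
The boundary $2$-knot thus has a finite Alexander module with $T_{2,3}$ as a
summand. This contradicts Theorem \ref{T:group}.
\end{proof}

By Proposition \ref{P:pants}, the module $\Lambda/(c)$ does occur as
$H_2(\td C)$ with $H_1(\td C)=0$. It is only the pairing that is obstructed.

\section{Knots with more general singularities}\label{S:sing}

\subsection{Introduction}

To prove Theorem \ref{I:sing}, we shall concentrate the prescribed polynomials
at one point of $\Sigma$. We then make the rest of $\Sigma$ singular by local
modifications that the polynomials do not detect. For standard facts about
links, joins and regular neighborhoods we refer to \cite{RS}.

Let $\Gamma'=\Gamma[(t-1)^{-1}]$, regarded as a local system on a knot
complement by means of linking number. We call a subset of the complement
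\emph{acyclic} if its homology with coefficients in $\Gamma'$ vanishes in all
degrees. A meridian is acyclic. The product of an acyclic space with any other
space is acyclic for the pulled back system. Since localization is exact, the
$\Gamma'$-homology sequence of $(C,X)$ determines the subpolynomials up to
powers of $t-1$.

\subsection{Geometric preliminaries}

The first lemma is a version of one in \cite[\S4.3.1]{F}.

\begin{lemma}\label{L:Lm}
For each $m\geq4$ there is a locally-flat disk knot $L_m\subset D^m$ such that
$D^m-L_m$ and $\bd D^m-L_m$ are acyclic and $\pi_1(\bd D^m-L_m)$ is
nonabelian.
\end{lemma}
\begin{proof}
Let $k$ be a nontrivial classical knot with trivial Alexander module, such as
an untwisted Whitehead double of the trefoil. In the notation of Section
\ref{S:disk}, $Y$ and $Y_0$ are acyclic and $\pi_1(Y)$ is nonabelian. Take
$(D^m,L_m)=(B,\beta\cap B)\times D^{m-3}$. Its complement is
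$Y\times D^{m-3}$, and its boundary complement is
\[
(Y\times S^{m-4})\cup(Y_0\times D^{m-3}).
\]
Both are acyclic, the second by the Mayer--Vietoris sequence. The second also
retracts onto a copy of $Y$, so its fundamental group is nonabelian.
\end{proof}

\begin{lemma}\label{L:J}
For each $m\geq4$ there is a PL ball pair $(D^m,J)$ of codimension two with
the following properties. Its boundary is unknotted, and $D^m-J$ is acyclic.
It is locally-flat except at one interior point $w$. The complement in the
link pair of $w$ is acyclic and has nonabelian fundamental group.
\end{lemma}
\begin{proof}
Attach to $(D^m,L_m)$ the cone on its boundary, with cone point $w$. From the
resulting sphere pair, remove the interior of an unknotted ball pair about a
locally-flat point of the knot. The complement of what remains is homotopy
equivalent to $D^m-L_m$, and the link pair of $w$ is $\bd(D^m,L_m)$.
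\end{proof}

\subsection{The construction}

\begin{theorem}\label{T:sing}
For every $n\geq4$ and every nonempty compact subpolyhedron
$\Sigma\subset S^{n-2}$ of dimension at most $n-4$, the three conditions of
Theorem \ref{I:sing} are necessary and sufficient.
\end{theorem}
\begin{proof}
Necessity is (F1). Suppose that we are given a family satisfying the
conditions. By Theorem \ref{T:disk}, there is a disk knot $L\subset D^n$ with
the given $b_i$ and $c_i$. Replacing $L$ by its boundary connected sum with
$L_n$ does not change its subpolynomials, and it makes the group of the
boundary knot nonabelian. Coning off the boundary then gives a knot
$K_0\subset S^n$ with exactly one singular point $v$.

Identify $S^{n-2}$ with $K_0$ by a PL homeomorphism such that $v\in\Sigma$.
Triangulate $S^n$ so that $K_0$ is a subcomplex, $\Sigma$ is a full
subcomplex, and $v$ is a vertex. For a simplex $\sigma$ of $\Sigma$, let
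$\hat\sigma$ be its barycenter and $D_\sigma$ its dual cell in $S^n$. If
$\sigma\neq v$, then $(D_\sigma,D_\sigma\cap K_0)$ is an unknotted ball pair,
so $D_\sigma-K_0$ is acyclic.

\emph{Step 1: enlarging the neighborhood of $v$.}
The union $N_0$ of the dual cells of the vertices of $\Sigma$ is a regular
neighborhood of $\Sigma$ in $(S^n,K_0)$. Each nonempty intersection of these
cells is a cell $D_\sigma$ with $\sigma\subset\Sigma$. Let $N_1$ be the union
of the cells $D_u$ over the vertices $u\neq v$ of $\Sigma$. By induction with
the Mayer--Vietoris sequence, $N_1-K_0$ and $(N_1\cap D_v)-K_0$ are acyclic.
Hence $D_v-K_0\to N_0-K_0$ is an isomorphism on $\Gamma'$-homology. It follows
that the $\Gamma'$-homology sequence of $(S^n-K_0,N_0-K_0)$ is isomorphic to
that of the disk knot $L$.

\emph{Step 2: making $\Sigma$ singular.}
For the rest of the proof, $\sigma$ ranges over the maximal simplices of
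$\Sigma$ other than $v$, and $d=\dim\sigma$. The closed star of $\hat\sigma$
in the barycentric subdivision is the join
\[
Q_\sigma=\bd\sigma*D_\sigma,
\]
and $Q_\sigma\cap K_0=\bd\sigma*(D_\sigma\cap K_0)$. Because $\sigma$ is
maximal, $Q_\sigma\cap\Sigma=\sigma$. No maximal simplex is a face of another,
so the balls $Q_\sigma$ have disjoint interiors.

The dimension of $D_\sigma$ is $n-d\geq4$. By Lemma \ref{L:J} we can place in
$D_\sigma$ a copy $J_\sigma$ of $J$ that has its singular point at
$\hat\sigma$ and agrees with $D_\sigma\cap K_0$ near $\bd D_\sigma$. Let $K$
be obtained from $K_0$ by replacing $Q_\sigma\cap K_0$ with
$\bd\sigma*J_\sigma$ for each $\sigma$. Choose PL homeomorphisms
$D_\sigma\cap K_0\to J_\sigma$ fixing the boundary and $\hat\sigma$. Their
joins with the identity maps of the $\bd\sigma$ give a PL homeomorphism
$K_0\to K$ that fixes $\Sigma$. Thus $K$ is a PL embedding of $S^{n-2}$.

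We check that its singular set is $\Sigma$. At a point of $K$ in the interior
of $Q_\sigma$, the link pair is the $d$-fold suspension of the link pair of a
point of $J_\sigma$. If the point is not in $\sigma$, this pair is unknotted.
If the point is interior to $\sigma$, the complement in this pair has
nonabelian fundamental group, so the point is singular. The singular set is
closed, and so it contains all of $\sigma$. If $v$ is an isolated point of
$\Sigma$, then it lies in no $Q_\sigma$ and remains singular. Finally, near a
point outside $\Sigma$ and outside the interiors of the $Q_\sigma$, the knots
$K$ and $K_0$ coincide, so $K$ is locally-flat there.

\emph{Step 3: the polynomials of $K$.}
Choose a finer triangulation in which $K$, $K_0$ and all the $Q_\sigma$ are
subcomplexes and $\Sigma$ is full. Let $N$ be an $\epsilon$-neighborhood of
$\Sigma$ in it. Let $K_*$ stand for either $K$ or $K_0$, and put
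$J_*=K_*\cap D_\sigma$. We claim that the four spaces
\begin{equation}\label{E:four}
Q_\sigma-K_*,\quad\bd Q_\sigma-K_*,\quad(N\cap Q_\sigma)-K_*,\quad
(N\cap\bd Q_\sigma)-K_*
\end{equation}
are acyclic.

Join coordinates identify $Q_\sigma-\bd\sigma$ with $D_\sigma\times\R^d$. They
carry $K_*$ to $J_*\times\R^d$ and $\bd Q_\sigma$ to
$\bd D_\sigma\times\R^d$. Since $\bd\sigma\subset K_*$, the first two spaces
in \eqref{E:four} are $(D_\sigma-J_*)\times\R^d$ and
$(\bd D_\sigma-J_*)\times\R^d$. Both are acyclic.

For the other two, observe that $\sigma$ has a basis of neighborhoods in
$Q_\sigma$ of the form
\[
O=\bd\sigma\ \cup\ (D'\times\R^d)\ \cup\
\bigl(D_\sigma\times\{x\in\R^d:|x|\geq r\}\bigr),
\]
where $D'$ is a small cone neighborhood of $\hat\sigma$ in $(D_\sigma,J_*)$
and $r$ is large. Both $D'-J_*$ and $D_\sigma-J_*$ are acyclic. So $O-K_*$ is
a union of two acyclic sets with acyclic intersection, and it is acyclic. The
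space
\[
(O\cap\bd Q_\sigma)-K_*=(\bd D_\sigma-J_*)\times\{|x|\geq r\}
\]
is acyclic as well. Choose $O\subset N$, and then choose a smaller
$\epsilon$-neighborhood $N'$ with $N'\cap Q_\sigma\subset O$. The inclusion
\[
(N'\cap Q_\sigma)-K_*\longrightarrow(N\cap Q_\sigma)-K_*
\]
is a homotopy equivalence, and it factors through $O-K_*$. Hence its target is
acyclic. The same argument applies to $\bd Q_\sigma$, and the claim is proved.

Let $Z$ be the complement in $S^n$ of the interiors of the $Q_\sigma$. By the
claim and excision, the inclusion of pairs
\[
\bigl(Z-K_*,\,(N\cap Z)-K_*\bigr)\longrightarrow(S^n-K_*,\,N-K_*)
\]
induces an isomorphism of $\Gamma'$-homology sequences. The pair on the left
is the same for $K$ and for $K_0$. The two local systems on it also agree.
Indeed, the difference of the cycles $K$ and $K_0$ bounds a sum of chains
$\bd\sigma*\xi_\sigma$, with $\xi_\sigma$ in the interior of $D_\sigma$, and
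these chains miss $Z-K_*$.

By Step 1 and the uniqueness of regular neighborhoods, $K$ and $L$ therefore
have isomorphic $\Gamma'$-homology sequences. So the polynomials $b_i$ and
$c_i$ of $K$ are the given ones up to powers of $t-1$. By (F1) they are prime
to $t-1$, and so they equal the given ones. By (F1) again, the polynomials
$a_i$ of $K$ are $(t-1)^{\td B_i}\bar b_{n-2-i}$, as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Co} A. Conway, \emph{Invariants of $2$-knots}, arXiv:2210.17447.
\bibitem{Dw} W. G. Dwyer, \emph{Homology, Massey products and maps between
groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.
\bibitem{Fa} M. Farber, \emph{Duality in an infinite cyclic covering and
even-dimensional knots}, Math. USSR-Izv. \textbf{11} (1977), 749--781.
\bibitem{F} G. Friedman, \emph{Alexander polynomials of non-locally-flat
knots}, Indiana Univ. Math. J. \textbf{52} (2003), 1479--1578;
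arXiv:math/0307328.
\bibitem{Fc} G. Friedman, \emph{Cobordism of disk knots}, arXiv:math/0401163.
\bibitem{Fg} G. Friedman, \emph{Groups of locally-flat disk knots and
non-locally-flat sphere knots}, arXiv:math/0404143.
\bibitem{Kr} D. Kraines, \emph{Massey higher products}, Trans. Amer. Math.
Soc. \textbf{124} (1966), 431--449.
\bibitem{L65} J. Levine, \emph{A characterization of knot polynomials},
Topology \textbf{4} (1965), 135--141.
\bibitem{L66} J. Levine, \emph{Polynomial invariants of knots of codimension
two}, Ann. of Math. \textbf{84} (1966), 537--554.
\bibitem{L77} J. Levine, \emph{Knot modules. I}, Trans. Amer. Math. Soc.
\textbf{229} (1977), 1--50.
\bibitem{L78} J. Levine, \emph{Some results on higher dimensional knot
groups}, in Knot Theory (Plans-sur-Bex, 1977), Lecture Notes in Math.
\textbf{685}, Springer, 1978.
\bibitem{Ro} D. Rolfsen, \emph{Knots and Links}, Publish or Perish, 1976.
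\bibitem{Rs} D. Roseman, \emph{Spinning knots about submanifolds; spinning
knots about projections of knots}, Topology Appl. \textbf{31} (1989),
225--241.
\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to
Piecewise-Linear Topology}, Springer, 1972.
\bibitem{Z} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc.
\textbf{115} (1965), 471--495.
\end{thebibliography}
\end{document}
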